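\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Remainders for the $L^1$ Poincar\'e inequality]{Dimension-free and sharp remainders for the\\ $L^1$ Poincar\'e inequality in convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the Acosta--Dur\'an bound $\sigma_1\ge 2/D$ for the inverse Poincar\'e constant in $W^{1,1}$ of a convex set of diameter $D$ in $\R^N$. For every log-concave weight we add a remainder proportional, with an absolute constant, to the variance transverse to the main axis. For the constant weight we find the least value of $\sigma_1$ at given diameter and inradius, up to an error of fifth order in the inradius, uniformly in $N$. As a consequence, a Bonnesen-type inequality with the optimal constant $4\frac{N-1}{N+1}$ holds for all convex sets if $N$ is large, and for all thin convex sets if $N\ge3$. In the plane, where it was stated by Bucur and Fragal\`a, this inequality is false.
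\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the remainder in the optimal $L^1$ Poincar\'e inequality of Acosta and Dur\'an \cite{AD}. Let $\Om\subset\R^N$, $N\ge2$, be open, bounded and convex, with diameter $D_\Om$ and inradius $\rho_\Om$. Let $\phi$ be a positive log-concave function on $\Om$, and let $\mu$ be the probability measure with density proportional to $\phi$. Set
\[
\sigma_1(\Om,\phi):=\inf\Big\{\frac{\int|\nabla w|\,d\mu}{\int|w|\,d\mu}\ :\ w\in W^{1,1}_\phi(\Om)\setminus\{0\},\ \int w\,d\mu=0\Big\},
\qquad \sigma_1(\Om):=\sigma_1(\Om,1).
\]
The inequality reads $\sigma_1(\Om)\ge 2/D_\Om$, and equality is approached by thin cylinders.

It is the endpoint case of the Payne--Weinberger inequality \cite{PW} and of its $L^p$ versions \cite{FNT}, and it is equivalent to an isoperimetric inequality inside $\Om$, see \cite{KLS,Mi}. For $p>1$, Amato, Bucur and Fragal\`a \cite{ABF1,ABF2} added a remainder which measures the flatness of $\Om$; upper bounds of a similar form appear in \cite{BGH}. The case $p=1$ is treated by Bucur and Fragal\`a in \cite{BF}. Their Theorem 1 says that, if $\phi^{1/m}$ is concave and $a_1\ge\dots\ge a_N$ are the semi-axes of the John ellipsoid of $\Om$, then
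\begin{equation}\label{BF1}
\sigma_1(\Om,\phi)\ge\frac2{D_\Om}+C_0(N,m)\frac{a_2^2}{D_\Om^3},
\end{equation}
with an unspecified constant $C_0(N,m)>0$. Their Theorem 4 asserts that, for $N=2$,
\begin{equation}\label{BF2}
\sigma_1(\Om)>\frac2{D_\Om}+\frac43\,\frac{\rho_\Om^2}{D_\Om^3}.
\end{equation}

Our first result removes from \eqref{BF1} the dependence on the dimension and the assumption of power concavity, and it takes all the transverse directions into account. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of the covariance matrix of $\mu$, and let
\[
V(\mu):=\lambda_2+\dots+\lambda_N=\min_{\ell\text{ line}}\int\dist(y,\ell)^2\,d\mu(y).
\]

\begin{theorem}\label{t:1}
There is an absolute constant $c_0>0$ such that, for every $N\ge2$, every open bounded convex set $\Om\subset\R^N$ and every positive log-concave weight $\phi$,
\[
\sigma_1(\Om,\phi)\ge\frac2{D_\Om}+c_0\,\frac{V(\mu)}{D_\Om^3}.
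\]
\end{theorem}

\begin{corollary}\label{c:1}
If $\phi^{1/m}$ is concave for an integer $m\ge1$, or if $\phi=1$ and $m=0$, then
\[
\sigma_1(\Om,\phi)\ge\frac2{D_\Om}+\frac{c_0}{(N+m+1)^2}\,\frac{a_2^2+\dots+a_N^2}{D_\Om^3}.
\]
\end{corollary}

\begin{remark}
In each dimension, Theorem \ref{t:1} is optimal up to the value of $c_0$. Indeed, cutting in half the intersection of a ball of diameter $1$ with a thin coaxial cylinder gives $\sigma_1\le2+4V+O(V^2)$. The order $m^{-2}$ in Corollary \ref{c:1} is optimal too. For $\Om=\{t^2+y^2<\frac14,\ 0<y<\e\}$ and $\phi=(\e-y)^m$, the cut $t=0$ gives $\sigma_1\le2+\frac{8\e^2}{(m+2)(m+3)}+O(\e^4)$, while $a_2$ is comparable to $\e$.
\end{remark}

We next look for sharp constants, in terms of the inradius as in \eqref{BF2}, but in every dimension. For $0<\rho\le\frac12$ let
\[
S_N(\rho):=\inf\{\sigma_1(\Om)\ :\ \Om\subset\R^N\text{ open and convex},\ D_\Om=1,\ \rho_\Om=\rho\}.
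\]

\begin{theorem}\label{t:2}
There are absolute constants $\rho_0,C>0$ such that, for all $N\ge2$ and $0<\rho\le\rho_0$,
\[
\Big|S_N(\rho)-2-4\,\frac{N-1}{N+1}\,\rho^2-\gamma_N\rho^4\Big|\le C\rho^5,
\]
where
\[
\gamma_N:=8\Big(\frac{N-1}{N+1}\Big)^2+4\,\frac{N-1}{N+3}-96\,\frac{N-1}{(N+1)^3}.
\]
To this order, the infimum is attained by the intersection of a ball with a narrow circular cone.
\end{theorem}

The negative term in $\gamma_N$ appears because a slightly conical set has room for a larger ball near its wide end. The sequence $\gamma_N$ is increasing, with
\[
\gamma_2=-\tfrac{28}{15},\qquad\gamma_3=\tfrac13 ,
\]
so the plane is exceptional. Together with an estimate for sets which are not thin, this gives the following Bonnesen-type inequality.

\begin{theorem}\label{t:3}
There are absolute constants $N_0$ and $\rho_1>0$ such that
\begin{equation}\label{bonn}
\sigma_1(\Om)>\frac2{D_\Om}+4\,\frac{N-1}{N+1}\,\frac{\rho_\Om^2}{D_\Om^3}
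\end{equation}
holds for every open bounded convex set $\Om\subset\R^N$ if $N\ge N_0$, and for every such set with $\rho_\Om\le\rho_1D_\Om$ if $N\ge3$. In no dimension can the constant $4\frac{N-1}{N+1}$ be increased. For $N=2$, inequality \eqref{bonn} is false. Moreover,
\begin{equation}\label{limit}
\lim_{N\to\infty}S_N(\rho)=\frac2{\sqrt{1-4\rho^2}}\qquad\forall\rho\in(0,\tfrac12).
\end{equation}
\end{theorem}

\begin{remark}
(i) Since \eqref{bonn} reduces to \eqref{BF2} for $N=2$, we give a counterexample which can be checked directly. Let
\[
\Om=\{(t,y):\ t^2+y^2<\tfrac14,\ |y|<0.1+0.004\,t\}.
\]
Then $D_\Om=1$ and $\rho_\Om=0.102/(0.004+\sqrt{1.000016})>0.101592$, so the right side of \eqref{BF2} exceeds $2.01376$. The segment $t=0$ has length $0.2$ and splits $\Om$ into parts of areas $\frac14\arcsin(2y_\pm)+0.1|t_\pm|$, where $(t_\pm,y_\pm)$ are the two upper corners. These areas exceed $0.100288$ and $0.098368$. Formula \eqref{fence} below gives
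\[
\sigma_1(\Om)\le0.1\Big(\frac1{0.100288}+\frac1{0.098368}\Big)<2.01372 .
\]
The refinements proposed in \cite[Remark 5(iii)]{BF} therefore fail as well. In the arXiv version of \cite{BF}, the gap is in Case 2 of the proof of Theorem 4: the endpoints of the fence are moved, but the first variation of its length is computed without the endpoint term. By Theorem \ref{t:2}, the constant $\frac43$ is correct asymptotically.

(ii) We do not know whether \eqref{bonn} holds when $3\le N<N_0$ and $\rho_\Om>\rho_1D_\Om$, and we do not determine the best constant replacing $\frac43$ in \eqref{BF2}. The absolute constants above are effective, but we have not computed them.
\end{remark}

The proofs do not use the convex partitions of \cite{ABF1,ABF2,BF}. We follow instead Gromov's method of sweeping the domain by the normals to an isoperimetric hypersurface, in the form given to it in \cite{BR,Mo,Mi}. The idea that near equality forces most segments of such a decomposition to be long is familiar from \cite{CMM}. The main point here is to show that they are also nearly parallel, with a bound independent of $N$. For this we use an estimate of Klartag on moment maps \cite{Kl}.

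Section \ref{s:needles} sets up the decomposition. Theorems \ref{t:1}, \ref{t:2} and \ref{t:3} are proved in Sections \ref{s:1}, \ref{s:2} and \ref{s:3}. The Appendix contains an approximation argument and a vector-valued Poincar\'e inequality.

\section{The needles of an optimal fence}\label{s:needles}

From now on $C$, $c$ and the constants in $O(\cdot)$ are absolute; in particular they do not depend on $N$. We write $n:=N-1$, and $\omega_k$ is the volume of the unit ball $B^k\subset\R^k$.

Call $(\Om,\phi)$ \emph{regular} if $\partial\Om$ is smooth with positive curvature and $\log\phi$ is smooth and concave near $\overline\Om$. By Section \ref{s:approx} and by scaling, it suffices to prove our lower bounds for regular pairs with $D_\Om=1$. We fix such a pair and write $\sigma:=\sigma_1(\Om,\phi)$.

The coarea formula gives (see \cite{Ci} and \cite[Section 2]{BF})
\begin{equation}\label{fence}
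\sigma=\min_{E\subset\Om}\frac{\Per_\mu(E)}{2\mu(E)(1-\mu(E))},
\end{equation}
where $\Per_\mu$ is the perimeter in $\Om$ weighted by the density of $\mu$. The minimum is attained, because the relative isoperimetric inequality keeps $\mu(E)$ away from $0$ and $1$ along minimizing sequences. Fix a minimizer $E$ with $v:=\mu(E)\le\frac12$, and let $P:=\Per_\mu(E)$.

The set $E$ is an isoperimetric region, and we use the following known facts, see \cite{Mi} and also \cite{BR,Mo}. One can take $E$ open. The set $\Gamma:=\overline{\partial E\cap\Om}$ contains a relatively open smooth hypersurface $\Sigma\subset\Om$ with $\mathcal H^n(\Gamma\setminus\Sigma)=0$. For $y\in\Om\setminus\Gamma$, every point of $\Gamma$ nearest to $y$ belongs to $\Sigma$.

Let $\nu$ be the normal to $\Sigma$ pointing out of $E$, and let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of its differential. The first variation of \eqref{fence} gives
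\[
\sum_i\kappa_i+\partial_\nu\log\phi=H:=2\sigma(1-2v)\ge0\qquad\text{on }\Sigma.
\]
Let $u$ be the signed distance from $\Gamma$, negative in $E$. Since $\Om$ is convex, $u$ is $1$-Lipschitz on $\overline\Om$; we extend it to a $1$-Lipschitz function on $\R^N$. For $x\in\Sigma$ put $\gamma_x(t):=x+t\nu(x)$. Let $(-a(x),b(x))$ be the largest open interval around $0$ on which $\gamma_x(t)\in\Om$ and $u(\gamma_x(t))=t$. We call the corresponding segment a \emph{needle}.

The needles are disjoint, they cover $\Om$ up to a null set, and $1+t\kappa_i>0$ along them. Denote by $\PP$ and $\E$ the probability and the expectation for the normalized measure $\phi\,d\mathcal H^n$ on $\Sigma$; the symbol $\E[\,\cdot\,;G]$ is the integral over $G\subset\Sigma$. The area formula gives
\begin{equation}\label{area}
\int g\,d\mu=P\,\E\int_{-a}^bg(\gamma_x(t))J_x(t)\,dt,\qquad J_x(t):=\frac{\phi(\gamma_x(t))}{\phi(x)}\prod_i(1+t\kappa_i).
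\end{equation}
Set $J_x:=0$ outside $(-a,b)$, and $j_x(t):=e^{-Ht}J_x(t)$. Since $\phi$ is log-concave, $j_x$ is log-concave, it attains its maximum $1$ at $t=0$, and
\begin{equation}\label{HK}
j_x(t)\le\prod_i(1+t\kappa_i)e^{-t\kappa_i}\le1\qquad\forall t\in(-a,b).
\end{equation}

Define $\theta\ge0$ and $L$ by
\[
\tanh\theta=1-2v,\qquad L:=\frac{\theta\coth\theta}{\sigma},
\]
with $L=1/\sigma$ if $\theta=0$.

\begin{lemma}\label{l:model}
We have $P=\sigma/(2\cosh^2\theta)$, $HL=2\theta$, and
\begin{equation}\label{model}
P\int_{-L}^0e^{Ht}dt=v,\qquad P\int_0^Le^{Ht}dt=1-v.
\end{equation}
Moreover $\inf_\Om u\le-L$ and $\sup_\Om u\ge L$. Hence $1/\sigma\le L\le\frac12$, and $|u|\le1-L$ in $\Om$.
\end{lemma}

\begin{proof}
The identities follow from $P=2\sigma v(1-v)$, $H=2\sigma\tanh\theta$ and $e^{2\theta}=(1-v)/v$. As $j_x\le1$, formulas \eqref{area} and \eqref{model} give the bounds on $\inf u$ and $\sup u$. Finally, the oscillation of $u$ in $\Om$ is at most $D_\Om=1$.
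\end{proof}

In particular $\sigma\ge2$. In Sections \ref{s:1} and \ref{s:2} we work under the assumption
\begin{equation}\label{near}
\sigma\le2(1+\delta),\qquad0\le\delta\le\delta_0,
\end{equation}
where $\delta_0$ is an absolute constant that we decrease whenever necessary. Let $\tau:=0.45$ and
\[
\Delta:=\E\big[2-j_x(\tau)-j_x(-\tau)\big],\qquad G:=\{x\in\Sigma:\ j_x(\tau)\ge\tfrac12,\ j_x(-\tau)\ge\tfrac12\}.
\]

\begin{lemma}\label{l:near}
Under \eqref{near}, we have $\frac12(1-\delta)\le L\le\frac12$, $H\le C\sqrt\delta$, $\frac12\le P\le2$, and
\[
\E(L-a)_++\E(L-b)_+\le C\delta,\qquad\Delta\le C\delta,\qquad\PP(\Sigma\setminus G)\le2\Delta.
\]
If $x\in G$, then $a,b>\tau$, $J_x\ge\frac13$ on $[-\tau,\tau]$, and
\begin{equation}\label{curv}
\max_i|\kappa_i|\le1/\tau,\qquad\max_i\kappa_i^2\le C(1-j_x(\tau)).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{l:model} gives $\theta\coth\theta\le1+\delta$, so $\theta^2\le C\delta$. The bounds on $L$, $H$ and $P$ follow. By \eqref{area} and \eqref{model},
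\[
\E\int_0^L(1-j_x)e^{Ht}dt=\E\int_L^{1-L}j_xe^{Ht}dt\le C\delta,
\]
and likewise for negative $t$. Thus $\E\int_{-L}^L(1-j_x)\,dt\le C\delta$. Since $j_x$ is monotone on each side of $0$, vanishes outside $(-a,b)$, and $L\ge0.49$, we get the bounds on $a$, $b$ and $\Delta$. The bound on $\PP(\Sigma\setminus G)$ is Markov's inequality. If $x\in G$, then $a,b>\tau$, hence $1\pm\tau\kappa_i>0$. The second inequality in \eqref{curv} follows from \eqref{HK}, because $(1+s)e^{-s}\le1-s^2/4$ for $|s|\le1$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:1}

By Lemma \ref{l:near}, most needles have length close to $1$ and start from points where $\Sigma$ is almost flat. Flatness is only local information. To make it global, we extend the direction of the needles to a Lipschitz field and apply a Poincar\'e inequality on a convex set which avoids their ends. Once the needles are known to be nearly parallel, the diameter constraint confines them near one line.

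The Poincar\'e inequality must involve the operator norm $\|\cdot\|$, since the Hilbert--Schmidt norm would cost a factor $N$ on the exceptional needles. The following lemma is proved in Section \ref{s:vector}.

\begin{lemma}\label{l:vector}
Let $K\subset\R^k$ be open, bounded and convex, and let $\log\phi$ be smooth and concave near $\overline K$. If $F:\R^k\to\R^N$ is Lipschitz and $F_K$ is its mean over $K$ with weight $\phi$, then
\[
\int_K|F-F_K|^2\phi\le2(\diam K)^2\int_K\|DF\|^2\phi.
\]
\end{lemma}

\subsection{The field of directions}

Assume \eqref{near} and consider the open convex set
\[
K:=\{y\in\Om:\ |y-z|<0.9\ \text{ for all }z\in\overline\Om\}.
\]

\begin{proposition}\label{p:field}
There is a $C$-Lipschitz map $F:\R^N\to\R^N$ such that
\begin{itemize}
\item[(i)] $\gamma_x(t)\in K$ and $F(\gamma_x(t))=\nu(x)$ whenever $x\in G$ and $|t|\le0.1$;
\item[(ii)] $\int_K\|DF\|^2d\mu\le C\Delta$.
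\end{itemize}
\end{proposition}

\begin{proof}
We start with the usual Lipschitz estimate for transport rays (cf.\ \cite{CFM}). Let $x\in G$ and $y=\gamma_x(t)$, with $s>0$ and $|t|+s\le\tau$. For $z\in\R^N$,
\[
u(z)\le u(y)-s+|z-y+s\nu(x)|\le u(y)+\nu(x)\cdot(z-y)+\frac{|z-y|^2}{2s}.
\]
Using the point $y+s\nu(x)$ in the same way, we obtain
\begin{equation}\label{taylor}
|u(z)-u(y)-\nu(x)\cdot(z-y)|\le\frac{|z-y|^2}{2s}.
\end{equation}
Let $Z:=\{\gamma_x(t):x\in G,\ |t|\le0.41\}$ and $s=0.04$, and define $F(\gamma_x(t)):=\nu(x)$ on $Z$. Take $y,y'\in Z$ and $\xi\in\R^N$ with $|\xi|=|y-y'|$. Apply \eqref{taylor} at $y$ with $z=y+\xi$, and at $y'$ with $z=y+\xi$ and $z=y$. This gives $|(F(y)-F(y'))\cdot\xi|\le3|\xi|^2/s$. So $F$ is $75$-Lipschitz on $Z$, and by Kirszbraun's theorem it extends to $\R^N$ with the same constant.

For $x\in G$ and $z\in\overline\Om$, the function $t\mapsto|\gamma_x(t)-z|^2-t^2$ is affine and is at most $1-\tau^2$ at $t=\pm\tau$. Hence $|\gamma_x(t)-z|^2\le1-\tau^2+0.01<0.81$ for $|t|\le0.1$. This proves (i).

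The map $(x,t)\mapsto\gamma_x(t)$ is a local diffeomorphism along the needles, and $F$ agrees on $Z$ with the corresponding smooth local fields $\gamma_x(t)\mapsto\nu(x)$. So at almost every point $\gamma_x(t)\in Z$, the matrix $DF$ is symmetric with eigenvalues $0$ and $\kappa_i/(1+t\kappa_i)$. By \eqref{curv}, $\|DF\|^2\le C(1-j_x(\tau))$ there. Thus $\int_Z\|DF\|^2d\mu\le C\Delta$.

By Lemma \ref{l:model}, $|u|\le0.9-L\le0.41$ on $K$. Therefore almost every point of $K\setminus Z$ lies on a needle issued from $\Sigma\setminus G$, and $\mu(K\setminus Z)\le C\Delta$. Since $\|DF\|\le75$, (ii) follows.
\end{proof}

\subsection{Confinement near a line}

\begin{proposition}\label{p:line}
Under \eqref{near}, there is a line $\ell$ with $\int\dist(y,\ell)^2d\mu\le C\delta$.
\end{proposition}

\begin{proof}
By \eqref{area}, Proposition \ref{p:field} and Lemma \ref{l:vector},
\[
\E\big[|\nu-F_K|^2;G\big]\le C\int_K|F-F_K|^2d\mu\le C\Delta.
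\]
Let $e_0$ be a unit vector nearest to $F_K$. Then $|\nu-e_0|\le2|\nu-F_K|$, and so $\E|\nu-e_0|^2\le C\Delta\le C\delta$.

Let $p_+:=\gamma_x(b)$ and $p_-:=\gamma_x(-a)$ be the endpoints of the needle. By Lemma \ref{l:near} and since $a+b\le1$,
\[
\E(p_+-p_-)\cdot e_0=\E\big[(a+b)(1-\tfrac12|\nu-e_0|^2)\big]\ge1-C\delta.
\]
Averaging the inequality $|p_+(x)-p_-(x')|^2\le1$ over independent $x$ and $x'$ gives
\[
\E|p_+-\E p_+|^2+\E|p_--\E p_-|^2\le1-|\E(p_+-p_-)|^2\le C\delta.
\]
Let $\ell$ be the line through $\E p_+$ and $\E p_-$. Every point of a needle is within distance $\max_\pm|p_\pm-\E p_\pm|$ of $\ell$, and we conclude by \eqref{area}.
\end{proof}

\noindent\underline{Conclusion of the proof of Theorem \ref{t:1}.} If $\sigma\le2(1+\delta_0)$, Proposition \ref{p:line} with $\delta=\frac\sigma2-1$ gives $V(\mu)\le C(\sigma-2)$. Otherwise $V(\mu)\le1\le(\sigma-2)/(2\delta_0)$. \qed

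\medskip
\noindent\underline{Proof of Corollary \ref{c:1}.} Let $M=N+m$. The measure $\mu$ is the projection of the uniform measure on the convex set $\{(x,z)\in\Om\times\R^m:|z|<\phi(x)^{1/m}\}\subset\R^M$, which is to be read as $\Om$ if $m=0$. By \cite[Theorem 4.1]{KLS}, a centred convex body in $\R^M$ with identity covariance lies in the centred ball of radius $\sqrt{M(M+2)}$. Hence, in each direction $\xi$, half the width of $\Om$ is at most $(M+1)\Var_\mu(x\cdot\xi)^{1/2}$. The same bound holds for the inscribed John ellipsoid, and the min-max principle gives $a_i^2\le(M+1)^2\lambda_i$ for every $i$. \qed

\section{Proof of Theorem \ref{t:2}}\label{s:2}

Here $\phi=1$ and $\rho:=\rho_\Om$. Put
\[
\beta:=\frac n{n+2},\qquad\Lambda(r):=\frac1{\omega_n}\int_{B^n}\sqrt{1-4r^2|z|^2}\,dz,\qquad Q(H):=\frac{2\rho^2H}{n+2}-\frac{n+2}{48n}H^2.
\]
For small $r$ we have
\begin{equation}\label{Lambda}
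\Lambda(r)=1-2\beta r^2-\frac{2n}{n+4}r^4+O(r^6).
\end{equation}
The maximum of $Q$ is $\frac{48n}{(n+2)^3}\rho^4$, attained at $H=\frac{48n}{(n+2)^2}\rho^2$. Taking reciprocals, we see that the theorem is equivalent to
\begin{equation}\label{goal}
\frac2{S_N(\rho)}=1-2\beta\rho^2-\frac{2n}{n+4}\rho^4+\max Q+O(\rho^5).
\end{equation}

For the lower bound on $S_N$, we first improve the estimate on the directions of the needles, so that level sets of $u$ can be replaced by parallel hyperplanes. We then bound the area of $\Sigma$ from below in terms of $\rho$, and apply the Brunn--Minkowski inequality to the two ends of $\Om$. The upper bound is given by an example in Section \ref{s:cones}.

If $\sigma>2+6\rho^2$, the lower bound is trivial for small $\rho$, because $\gamma_N<12$. So in Sections \ref{s:straight}--\ref{s:ends} we assume \eqref{near} with $\delta:=3\rho^2$. We set
\[
R:=\delta^{3/8},\qquad\mathcal E:=\delta^{3/4}\Delta+H\delta^{3/2}+\delta^3,\qquad A:=\mathcal H^n(\Sigma)=P|\Om|.
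\]

\subsection{Straightening the needles}\label{s:straight}

\begin{lemma}\label{l:straight}
There are a set $G'\subset G$ with $\PP(\Sigma\setminus G')\le C(\Delta+\delta^2)$, a unit vector $e$, and a coordinate $y_1=y\cdot e+\mathrm{const}$ with the following properties. For $x\in G'$ we have $\nu(x)\cdot e>0$, and the time $s_x(t)$ at which the line $\gamma_x$ meets $\{y_1=t\}$ satisfies
\begin{equation}\label{times}
|s_x(t)-t|\le CR^2,\qquad\big|\E[s_x(t)-t\,;G']\big|\le CR^2\Delta\qquad\forall t\in[-1,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be the line of Proposition \ref{p:line}, with unit direction $e_\ell$, and let
\[
G':=\{x\in G:\ \dist(\gamma_x(t),\ell)\le R\text{ for all }|t|\le\tau\}.
\]
By Borell's lemma \cite{Bo}, the $L^{16}$ norm of a seminorm with respect to a log-concave probability measure is at most $C$ times its $L^2$ norm. So $\int\dist(y,\ell)^{16}d\mu\le C\delta^8$. If $x\in G\setminus G'$, then $\int_{-\tau}^\tau\dist(\gamma_x(t),\ell)^{16}dt\ge cR^{16}$, since the distance is the norm of an affine function of $t$. Hence $\PP(G\setminus G')\le C\delta^8R^{-16}=C\delta^2$. In particular $\PP(G')\ge\frac12$.

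Let $x,x'\in G'$. The components of $\nu(x)$ and $\nu(x')$ orthogonal to $\ell$ are at most $R/\tau$ in norm, so their components along $\ell$ are at least $0.99$ in modulus. The projection of $\Om$ on $\ell$ has length at most $1$. It follows that $|(x-x')\cdot e_\ell|\le1-2\cdot0.99\,\tau$, and so $|x-x'|\le0.12$. Now \eqref{taylor}, with $y=x$, $z=x'$ and $s=\tau$, gives
\begin{equation}\label{flat}
0.99|x-x'|-4R\le|\nu(x)\cdot(x'-x)|\le\frac{|x-x'|^2}{2\tau}\le0.14|x-x'|.
\end{equation}
Thus $|x-x'|\le5R$, and $|\nu(x)-\nu(x')|\le CR$ because $F$ is Lipschitz.

Let $K':=K\cap\{\dist(\cdot,\ell)<2R\}$, and let $w(s)$ be the mean of $F$ on the slice $K'\cap\{y\cdot e_\ell=s\}$. The slices are convex and have diameter at most $4R$. Applying Lemma \ref{l:vector} on each of them and using Proposition \ref{p:field}(ii), we get
\[
\int_{K'}|F(y)-w(y\cdot e_\ell)|^2d\mu\le CR^2\Delta.
\]
The segments $\gamma_x([-0.1,0.1])$, $x\in G'$, lie in $K'$. Since $\diam G'\le5R$, they all cross the slices with $s$ in one interval $I$ of length $0.1$. By \eqref{area},
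\[
\int_I\E\big[|\nu-w(s)|^2;G'\big]\,ds\le CR^2\Delta.
\]
Choose $s\in I$ where the integrand is at most its average, and let $e$ be a unit vector nearest to $w(s)$. Then $\E[|\nu-e|^2;G']\le CR^2\Delta$. In particular $|\nu-e|\le CR$ at some point of $G'$, hence at all of them. By \eqref{flat}, $|(x-x')\cdot e|\le CR^2$ for $x,x'\in G'$.

Normalize $y_1$ by $\E[x_1;G']=0$. Then $|x_1|\le CR^2$ on $G'$. Since $\nu\cdot e=1-\frac12|\nu-e|^2$, the identity
\[
s_x(t)-t=-x_1+(t-x_1)\Big(\frac1{\nu\cdot e}-1\Big)
\]
yields \eqref{times}.
\end{proof}

Let $J_*(t):=(1+Ht/n)^n$. By the arithmetic-geometric mean inequality, $J_x\le J_*\le e^{Ht}$ on $[-1,1]$. Both $g=J_*$ and $g=e^{Ht}$ satisfy $\frac12\le g\le2$ and $|g'|\le CH$ there. So \eqref{times} and Taylor's formula give
\begin{equation}\label{shift}
\E\Big[\int_t^{s_x(t)}g\,;G'\Big]=O(R^2\Delta+HR^4)=O(\mathcal E)\qquad\text{for }|t|\le0.6.
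\end{equation}

\subsection{The area of the fence}

\begin{lemma}\label{l:area}
We have $\omega_n\rho^n\le A\exp\big(\frac H2+C(\Delta+H^2+\delta^{3/2})\big)$.
\end{lemma}

\begin{proof}
The function $f(t):=\mathcal H^n(\Om\cap\{y_1=t\})/|\Om|$ is log-concave. On $[-\tau,\tau]$ we have $0\le e^{Ht}-J_x(t)\le C(2-j_x(\tau)-j_x(-\tau))$. Hence, for $-0.3\le t<t'\le0.3$, by \eqref{area} and \eqref{shift},
\[
\int_t^{t'}f=P\,\E\Big[\int_{s_x(t)}^{s_x(t')}J_x\,;G'\Big]+O(\Delta+\delta^2)=P\int_t^{t'}e^{Hs}ds+O(\Delta+\delta^2).
\]
By the mean value theorem, the concave function $\log(e^{-Ht}f(t)/P)$ is $O(\Delta+\delta^2)$ at some point of each of the intervals $[-0.25,-0.15]$, $[-0.05,0.05]$ and $[0.15,0.25]$. Concavity then gives
\[
f(t)\le P\exp\big(Ht+C(\Delta+\delta^2)\big)\qquad\forall t\in[-1,1],
\]
and this interval contains the support of $f$.

By Lemma \ref{l:near}, some $x\in G'$ has $a(x)\ge\frac12-C\delta$. By \eqref{times}, the endpoint $\gamma_x(-a)$ has $y_1\le-\frac12+CR^2$. Therefore $y_1\le\frac12+CR^2$ on $\Om$. The section through the centre of a largest inscribed ball has area at least $\omega_n\rho^n$. The lemma follows, since $HR^2\le H^2+\delta^{3/2}$.
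\end{proof}

\subsection{The two ends}\label{s:ends}

Define $L_\pm$ by
\[
P\int_{-L_-}^0J_*=v,\qquad P\int_0^{L_+}J_*=1-v.
\]
We have $J_*(t)=e^{Ht}\big(1-\frac{H^2t^2}{2n}+O(H^3)\big)$ and $L=\frac12+O(\delta)$. Comparing with \eqref{model}, we find $L_\pm=L+\frac{H^2}{48n}+O(\rho H^2)$. Moreover $\theta=HL/2$, so $2L=\frac2\sigma\theta\coth\theta=\frac2\sigma+\frac{H^2}{48}+O(\rho H^2)$. Thus
\begin{equation}\label{Lpm}
L_++L_-=\frac2\sigma+\frac{n+2}{48n}H^2+O(\rho H^2),\qquad J_*(L_+)J_*(-L_-)=1+O(H^2).
\end{equation}
Put
\[
\Delta_\pm:=\E\int_0^{0.47}\big(J_*(\pm t)-J_x(\pm t)\big)dt\ge0,\qquad\Delta_*:=\Delta_++\Delta_-.
\]
The proof of Lemma \ref{l:near} shows that $\Delta_*\le C\delta$. Integrating $e^{Ht}-J_x$ over $\tau\le|t|\le0.47$ gives $\Delta\le C(\Delta_*+H^2)$. Since $H\rho^3\le\rho H^2+\rho^5$, it follows that
\begin{equation}\label{err}
\mathcal E\le C(\rho\Delta_*+\rho H^2+\rho^5).
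\end{equation}

\begin{lemma}\label{l:ends}
There is an absolute constant $M$ such that, for $0<\eta\le\delta$ and $t_\pm:=L_\pm-\eta+\frac12\Delta_\pm-M\mathcal E$,
\[
|\Om\cap\{y_1>t_+\}|\ge AJ_*(L_+)\eta,\qquad|\Om\cap\{y_1<-t_-\}|\ge AJ_*(-L_-)\eta.
\]
\end{lemma}

\begin{proof}
The two inequalities have the same proof, and we treat the first. Since $\mathcal E\le C\delta^{7/4}$, we may assume $M\mathcal E\le\delta$ by decreasing $\delta_0$ once $M$ is chosen. Then $t_+$, $L_+$ and $1-L$ are all $\frac12+O(\delta)$, with constants independent of $M$. By \eqref{area},
\[
\frac1P\,\mu(\{u>0,\ y_1\le t_+\})\le\E\Big[\int_0^{s_x(t_+)}J_x\,;G'\Big]+\E\Big[\int_0^{1-L}J_x\,;\Sigma\setminus G'\Big].
\]
Both upper limits exceed $0.47$, so we may replace $J_x$ by $J_*$ and subtract $\Delta_+$. Changing the upper limits to $t_+$ costs $O(\mathcal E)$: in the first term by \eqref{shift}, and in the second because $\delta\,\PP(\Sigma\setminus G')\le C\mathcal E$. Hence the right side is at most $\int_0^{t_+}J_*-\Delta_++C\mathcal E$. Subtracting from $\mu(\{u>0\})/P=\int_0^{L_+}J_*$, we get
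\[
\frac1P\,\mu(\{y_1>t_+\})\ge\int_{t_+}^{L_+}J_*+\Delta_+-C\mathcal E\ge J_*(L_+)\big(\eta-\tfrac12\Delta_++M\mathcal E\big)+\Delta_+-C'\mathcal E,
\]
where we used $H\delta^2\le\mathcal E$. As $\frac12\le J_*\le2$, it suffices to take $M=2C'$.
\end{proof}

\noindent\underline{Conclusion of the proof of the lower bound.} Let $\Om_+$ and $\Om_-$ be the two sets in Lemma \ref{l:ends}. Since $D_\Om=1$,
\[
\tfrac12(\Om_+-\Om_-)\subset\mathcal C\Big(\frac{t_++t_-}2\Big),\qquad\text{where }\ \mathcal C(h):=\{|z|\le\tfrac12,\ z\cdot e>h\}.
\]
The Brunn--Minkowski inequality and \eqref{Lpm} give
\begin{equation}\label{BM}
\Big|\mathcal C\Big(\frac{t_++t_-}2\Big)\Big|\ge\sqrt{|\Om_+||\Om_-|}\ge A(1-CH^2)\eta.
\end{equation}
By Lemma \ref{l:area}, if $C_1$ is a large absolute constant, the radius
\[
r:=\rho\exp\Big(-\frac H{2n}-C_1(\Delta_*+H^2+\rho^3)\Big)
\]
satisfies $\omega_nr^n\le A(1-CH^2)$, with $C$ as in \eqref{BM}. Choose
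\[
h:=\sqrt{\tfrac14-r^2},\qquad\eta:=\tfrac12\Lambda(r)-h.
\]
Then $0<\eta\le2r^2\le\delta$ and $|\mathcal C(h)|=\omega_nr^n\eta$. So \eqref{BM} forces $t_++t_-\le2h$, that is,
\begin{equation}\label{key}
L_++L_-+\tfrac12\Delta_*\le\Lambda(r)+2M\mathcal E.
\end{equation}
By \eqref{Lambda}, and since $H\le C\rho$ and $\Delta_*\le C\rho^2$,
\[
\Lambda(r)\le1-2\beta\rho^2-\frac{2n}{n+4}\rho^4+\frac{2\rho^2H}{n+2}+C(\rho^2\Delta_*+\rho^2H^2+\rho^5).
\]
Insert this, \eqref{Lpm} and \eqref{err} into \eqref{key}. For small $\rho$, the terms containing $\Delta_*$ on the right are absorbed by $\frac12\Delta_*$, and we are left with
\[
\frac2\sigma\le1-2\beta\rho^2-\frac{2n}{n+4}\rho^4+Q(H)+C\rho H^2+C\rho^5.
\]
Since $\frac{n+2}{48n}\ge\frac1{48}$, we have $Q(H)+C\rho H^2\le\max Q+O(\rho^5)$ for all $H$. This proves the inequality $\le$ in \eqref{goal}. \qed

\subsection{Conical competitors}\label{s:cones}

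Now let $H:=\frac{48n}{(n+2)^2}\rho^2$ and $\e:=H/n$, and define $r>0$ by
\[
r\big(1+\e(\tfrac12-\rho)\big)=\rho\sqrt{1+r^2\e^2},\qquad\text{so that}\qquad r^2=\rho^2\Big(1-\frac Hn+O(\rho^3)\Big).
\]
Consider the convex set
\[
\Om:=\{(t,y)\in\R\times\R^n:\ t^2+|y|^2<\tfrac14,\ |y|<r(1+\e t)\}.
\]
It has diameter $1$. The largest inscribed ball centred at $(t,0)$ has radius
\[
\min\Big\{\tfrac12-|t|,\ \frac{r(1+\e t)}{\sqrt{1+r^2\e^2}}\Big\},
\]
which is maximal and equal to $\rho$ at $t=\frac12-\rho$. By symmetry and convexity, $\rho_\Om=\rho$.

For $z\in B^n$, the point $(t,r(1+\e t)z)$ with $|t|<1$ lies in $\Om$ exactly when $-a_z<t<b_z$, where $-a_z$ and $b_z$ are the roots of $t^2+r^2|z|^2(1+\e t)^2=\frac14$. Thus
\[
a_z+b_z=\sqrt{1-4r^2|z|^2}+O(\rho^6),\qquad b_z-a_z=O(\rho^4).
\]
The disc $\{t=0\}$ has area $\omega_nr^n$ and splits $\Om$ into parts of volumes $\omega_nr^nm_\pm$, where $m_+$ and $m_-$ are the averages over $z\in B^n$ of the integrals of
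\[
(1+\e t)^n=1+Ht+\frac{n-1}{2n}H^2t^2+O(\rho^6)
\]
over $(0,b_z)$ and $(-a_z,0)$. Hence
\[
m_++m_-=\Lambda(r)+\frac{n-1}{24n}H^2+O(\rho^6),\qquad m_+-m_-=\frac H4+O(\rho^4).
\]
Testing with this cut in the fence formulation \eqref{fence}, which is valid for every convex set, we obtain
\[
\frac2{\sigma_1(\Om)}\ge\frac{4m_+m_-}{m_++m_-}=m_++m_--\frac{(m_+-m_-)^2}{m_++m_-}=\Lambda(r)-\frac{n+2}{48n}H^2+O(\rho^6).
\]
By \eqref{Lambda}, the right side equals $1-2\beta\rho^2-\frac{2n}{n+4}\rho^4+Q(H)+O(\rho^5)$. Since $H$ maximizes $Q$, this completes the proof of \eqref{goal} and of Theorem \ref{t:2}. \qed

\section{Proof of Theorem \ref{t:3}}\label{s:3}

Thin sets are covered by Theorem \ref{t:2}. For the others we use an estimate which does not require \eqref{near} and becomes sharp as $N\to\infty$.

\begin{proposition}\label{p:sant}
If $\Om\subset\R^N$ is open and convex with $D_\Om=1$, then $\sigma=\sigma_1(\Om)$ satisfies
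\[
\frac4{\sigma^2}\Big(1-\frac1N\Big)^2+4\rho_\Om^2\,(Ne^\sigma)^{-2/N}\le1.
\]
\end{proposition}

\begin{proof}
The left side is decreasing in $\sigma$, so by Section \ref{s:approx} we may assume that $\Om$ is regular. Let $h:=(1-\frac1N)/\sigma<L$ and $U_\pm:=\Om\cap\{\pm u>h\}$. By \eqref{area} and \eqref{model},
\[
\mu(U_\pm)\ge P\int_h^Le^{\pm Ht}dt.
\]
Lemma \ref{l:model} gives $\theta\le\sigma L\le\sigma/2$ and $\sigma\ge2$. So, by the Cauchy--Schwarz inequality,
\[
\sqrt{\mu(U_+)\mu(U_-)}\ge P(L-h)\ge\frac1{2N\cosh^2\theta}\ge\frac1{Ne^\sigma}.
\]
The distance between a point of $U_-$ and a point of $U_+$ lies in $[2h,1]$. Hence, for $x,x'\in U_-$ and $y,y'\in U_+$,
\[
2(x-x')\cdot(y-y')=|x-y'|^2+|x'-y|^2-|x-y|^2-|x'-y'|^2\le2(1-4h^2).
\]
The convex hulls $K_\pm$ of $\frac12(U_\pm-U_\pm)$ are symmetric, and the last inequality says that $K_+\subset\frac14(1-4h^2)K_-^\circ$. We have $|K_\pm|\ge|U_\pm|$ by the Brunn--Minkowski inequality, and $|K_-||K_-^\circ|\le\omega_N^2$ by the Blaschke--Santal\'o inequality \cite{Sch}. Since $|\Om|\ge\omega_N\rho_\Om^N$, we get
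\[
\Big(\frac{\omega_N\rho_\Om^N}{Ne^\sigma}\Big)^2\le|U_+||U_-|\le\omega_N^2\Big(\frac{1-4h^2}4\Big)^N.\qedhere
\]
\end{proof}

\noindent\underline{Conclusion of the proof of Theorem \ref{t:3}.} Let $D_\Om=1$ and $\rho=\rho_\Om$. Theorem \ref{t:2} shows that the constant in \eqref{bonn} cannot be increased, and that \eqref{bonn} fails for $N=2$, because $\gamma_2<0$. For $N\ge3$ we have $\gamma_N\ge\frac13$, so the same theorem proves \eqref{bonn} for $\rho\le\rho_1$, with $\rho_1$ absolute.

Let $\rho>\rho_1$, and suppose that \eqref{bonn} fails. Then $\sigma_1(\Om)\le2+4\rho^2\le3$. For $0\le s\le\frac12$ one has $(1+s)^{-2}+2s\ge1+s^2$. With $s=2\rho^2$, Proposition \ref{p:sant} gives
\[
1+4\rho_1^4\le(1+2\rho^2)^{-2}+4\rho^2\le1+C\,\frac{\log N}N.
\]
This is impossible for $N$ larger than an absolute constant.

Finally, fix $\rho\in(0,\frac12)$. The set $\{t^2+|y|^2<\frac14,\ |y|<\rho\}$, cut at $t=0$, gives $S_N(\rho)\le2/\Lambda(\rho)$, and $\Lambda(\rho)\to\sqrt{1-4\rho^2}$ as $N\to\infty$. In particular $S_N(\rho)$ is bounded in $N$, and Proposition \ref{p:sant} gives the matching lower bound in \eqref{limit}. \qed

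\section{Appendix}

\subsection{Reduction to regular pairs}\label{s:approx}

Given $(\Om,\phi)$, exhaust $\Om$ by smooth convex sets $\Om_k\Subset\Om$ with positive curvature. Mollify $\log\phi$ to obtain log-concave weights $\phi_k$, smooth near $\overline{\Om_k}$, with $|\log\phi_k-\log\phi|\le1/k$ on $\Om_k$. If $\phi=1$, then $\phi_k=1$. The diameters, inradii and covariance matrices converge to those of $(\Om,\phi)$. Testing with a fixed function of $W^{1,1}_\phi(\Om)$, minus its weighted mean on $\Om_k$, shows that
\[
\limsup_k\sigma_1(\Om_k,\phi_k)\le\sigma_1(\Om,\phi).
\]
So the lower bounds in Theorems \ref{t:1} and \ref{t:2} and in Proposition \ref{p:sant} pass to the limit.

\subsection{Proof of Lemma \ref{l:vector}}\label{s:vector}

This is the vector-valued form of an argument in \cite[Section 6]{Kl} and \cite[Section 4]{Fa}. By mollification we may assume that $F$ is smooth. Normalize $\phi$ to be a probability density on $K$, and place its barycentre at the origin.

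There is a smooth convex function $\psi:\R^k\to\R$, with positive definite Hessian, such that $\nabla\psi$ pushes $e^{-\psi}dx$ forward to $\phi\,dx$ on $K$. By \cite[Theorem 1.1]{Kl}, it satisfies
\[
\operatorname{tr}D^2\psi\le2\sup_{y\in K}|y|^2\le2(\diam K)^2.
\]
The Brascamp--Lieb inequality \cite{BL} states that the variance of $g$ under $e^{-\psi}dx$ is at most $\int(D^2\psi)^{-1}\nabla g\cdot\nabla g\,e^{-\psi}$. Apply it to each component of $F\circ\nabla\psi$ and sum. With $DF$ evaluated at $\nabla\psi$, this gives
\[
\int_K|F-F_K|^2\phi\le\int\operatorname{tr}\big(DF\,D^2\psi\,DF^{T}\big)e^{-\psi}\le\int\|DF\|^2\operatorname{tr}(D^2\psi)\,e^{-\psi}\le2(\diam K)^2\int_K\|DF\|^2\phi.
\]
\qed

\end{document}
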